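\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\mb}{\mathbb}
\newcommand{\ip}[1]{\langle #1 \rangle}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{defin}[thm]{{\sc Definition}}

\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}
\numberwithin{equation}{section}

\begin{document}

\title[Absolute continuity by a dimension count]
{Absolute continuity by a dimension count \\
for periodic unitary transition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Tate states that the eigenvalues of a periodic unitary transition operator
on an integer lattice are the constant eigenvalues of its symbol, and that the rest of
its spectrum is absolutely continuous. A short and self-contained proof is given.
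Counting monomials produces a linear relation among the derivatives of a matrix element of
the resolvent of the symbol. Integrating this relation by parts shows that the spectral measure
of a state supported at one site, multiplied by a suitable non-zero polynomial, has Fourier
coefficients of order $1/n$. Absolute continuity then follows from the Riesz--Fischer theorem.
Neither perturbation theory nor the implicit function theorem is used.
\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

A {\it discrete-time quantum walk} (\cite{ADZ}, \cite{ABNVW}) is obtained by iterating a unitary
operator on a space of vector-valued functions on a lattice. Even when the operator is
translation invariant, the probability of finding the walker at a given site need not tend to zero
(\cite{IKK}, \cite{IKS}). This phenomenon is called {\it localization}.
Tate \cite{T} explained it by determining the spectral type of every translation invariant walk
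of finite range, and his theorem continues to serve as a reference for such walks (see \cite{KS}).
The purpose of this note is to give a simpler proof of it.

To state the theorem, let $W$ be a finite dimensional complex Hilbert space, let $d \geq 1$, and set
$H=\ell^{2}(\mb{Z}^{d},W)$. Inner products are linear in the first variable.
For $y \in \mb{Z}^{d}$ and $\phi \in W$, we write $\delta_{y} \otimes \phi$ for the function
which equals $\phi$ at $y$ and vanishes elsewhere. These functions span a dense subspace of $H$.

\begin{defin}\label{DEF}
A periodic unitary transition operator is a unitary operator $U$ on $H$ which commutes with
all translations and for which there is a finite set $S \subset \mb{Z}^{d}$ such that
$U(\delta_{y} \otimes \phi)$ is supported in $y+S$ for all $y \in \mb{Z}^{d}$ and $\phi \in W$.
\end{defin}

Let $S^{1}$ be the unit circle in $\mb{C}$, and let $\nu_{d}$ be the normalized Lebesgue measure
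on the torus $T^{d}=(S^{1})^{d}$. The Fourier series
\[
\wh{u}(z)=\sum_{x \in \mb{Z}^{d}} u(x)z^{-x} \qquad (z^{x}=z_{1}^{x_{1}} \cdots z_{d}^{x_{d}})
\]
defines a unitary map $u \mapsto \wh{u}$ from $H$ onto $L^{2}(T^{d},W)$.
The {\it symbol} of $U$ is the matrix-valued Laurent polynomial
\begin{equation}\label{symbol}
\wh{U}(z)=\sum_{\alpha \in S}z^{-\alpha}C(\alpha), \qquad
C(\alpha)\phi=U(\delta_{0} \otimes \phi)(\alpha) \quad (\phi \in W).
\end{equation}

\begin{thm}[{\cite[Theorem 1.3]{T}}]\label{main}
Let $U$ be a periodic unitary transition operator.
\begin{enumerate}
\item A number $\omega$ is an eigenvalue of $U$ if and only if it is an eigenvalue of
$\wh{U}(z)$ for every $z \in T^{d}$. In particular, $U$ has at most $\dim W$ eigenvalues.
\item The continuous part of the spectral measure of $U$ is absolutely continuous with respect to
the Lebesgue measure on $S^{1}$.
\end{enumerate}
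\end{thm}

\noindent For the transition probabilities $p_{n}(u;x)=\|(U^{n}u)(x)\|_{W}^{2}$, the theorem has
the following consequences, which are also due to Tate.

\begin{cor}\label{cor1}
Localization, that is, $\limsup_{n \to \infty}p_{n}(u;x)>0$, occurs for some $u \in H$ and
$x \in \mb{Z}^{d}$ exactly when $U$ has an eigenvalue.
\end{cor}

\begin{cor}\label{cor2}
If $U$ has a single eigenvalue, with eigenprojection $\pi$, then $p_{n}(u;x)$ converges to
$\|(\pi u)(x)\|_{W}^{2}$ for all $u \in H$ and $x \in \mb{Z}^{d}$.
\end{cor}

The substance of Theorem \ref{main} is the item (2). We deduce it from the following estimate.

\begin{prop}\label{decay}
For each $u=\delta_{y} \otimes \phi$, there is a non-zero polynomial $r$ in one variable such that
\[
\ip{U^{n}r(U)u,u}=O(1/n) \qquad (n \to \infty).
\]
\end{prop}

Some remarks on earlier proofs are in order. In \cite{T}, the characteristic polynomial of
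$\wh{U}(z)$ is factored over the field of rational functions, holomorphic eigenvalues and
eigenprojections are constructed away from a discriminant set, and local densities, obtained from
the coarea formula, are assembled by a partition of unity. For self-adjoint analogues, see
G\'{e}rard--Nier \cite{GN}, Higuchi--Nomura \cite{HN} and Sabri--Youssef \cite[Section 2]{SY}.
The argument in \cite{SY} is brief, but it starts from the analyticity of the eigenvalues
outside an analytic variety.

The simplest earlier method known to us is that of Filonov--Klopp
\cite[Sections 6, 7 and Erratum]{FK}; see also Filonov--Sobolev \cite{FS}.
It was written for self-adjoint operators, but it adapts to $U$ as follows.
One decomposes the spectral projections into fibers, which reduces the problem to showing that
the part of the variety $\{\det(\zeta-\wh{U}(z))=0\}$ lying over a null set of values of $\zeta$,
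constant eigenvalues excluded, projects to a null set in $T^{d}$.
One then divides this part according to the order of vanishing in $z$, covers each piece by
countably many graphs using the implicit function theorem, and checks that each graph
carries null sets to null sets.

All of these steps are absent from the proof given here. Our proof of (2) makes no use of the
eigenvalues of $\wh{U}(z)$ or of the variety on which they lie, and it has no local step.
It rests on a single identity between rational functions, which exists because
$N^{d+2}$ grows faster than $N^{d+1}$. The analysis needed consists of a geometric series,
integration by parts and the $L^{2}$ theory of Fourier series. The proof also gives more than
the statement on null sets, namely the decay estimate above and, for each $\delta_{y} \otimes \phi$,
a spectral density which is locally square integrable outside a finite set.
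On the other hand, it uses the rationality of the symbol, whereas the method of \cite{FK}
covers analytic symbols as well.

The counting device is borrowed from combinatorics. The count in Lemma \ref{count}, and the
selection of a derivative of lowest order which follows it, are adapted from Lipshitz's proof
\cite{L} that diagonals of D-finite series are D-finite; see also Zeilberger \cite{Z}.
For a matrix over $\mb{Q}[\mb{Z}^{d}]$, Bellissard--Garoufalidis \cite{BG} record that the generating
function of the traces of its powers satisfies a linear differential equation, and they point out
the relevance of this to spectral theory. In a similar spirit, the algebraicity of Green functions
is used in \cite{ABS} to exclude singular continuous spectrum on trees.
What we add is the observation that, for a unitary operator, the count and a look at one leading term
already give Proposition \ref{decay}, and hence absolute continuity. We have not found this argument
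in the literature. No result of the papers just cited is assumed below.
Our proof of the item (1) is a standard one (compare \cite{HN}, \cite{SY}), and we claim no novelty for it.

The paper is organized as follows. The corollaries are derived from Theorem \ref{main}
in Section \ref{COR}. Section \ref{BASIC} records how $U$ acts on Fourier series.
The items (1) and (2) of the theorem are proved in Sections \ref{EIG} and \ref{AC}, respectively,
and these two sections are independent of each other.

\section{Proofs of the corollaries}\label{COR}

Let $U=\int_{S^{1}}\lambda\,dE(\lambda)$ be the spectral resolution of $U$.
For an eigenvalue $\omega$ we set $\pi_{\omega}=E(\{\omega\})$, and we let
$\pi_{c}=I-\sum_{\omega}\pi_{\omega}$ be the projection onto the continuous subspace.
In this notation, Theorem \ref{main}, (2) says that $E(\Lambda)\pi_{c}=0$ for every Borel set
$\Lambda \subset S^{1}$ of Lebesgue measure zero. The Riemann--Lebesgue lemma then gives
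$\ip{U^{n}\pi_{c}u,\delta_{x} \otimes \phi} \to 0$ for all $u$, $x$ and $\phi$.
Since $W$ is finite dimensional, we obtain
\begin{equation}\label{asymp}
(U^{n}u)(x)=\sum_{\omega}\omega^{n}(\pi_{\omega}u)(x)+o(1) \qquad (n \to \infty).
\end{equation}
If the sum has one term, taking norms proves Corollary \ref{cor2}. If it is empty, then
$p_{n}(u;x) \to 0$. Finally, if $u$ is an eigenvector and $u(x) \neq 0$, then $p_{n}(u;x)$ is a
positive constant. This proves Corollary \ref{cor1}.

\section{A basic property of periodic unitary transition operators}\label{BASIC}

\begin{lem}\label{mult}
We have $\wh{Uu}=\wh{U}\wh{u}$ for all $u \in H$. In particular, if $u=\delta_{y} \otimes \phi$ and
$f$ is a polynomial, then
\begin{equation}\label{element}
\ip{f(U)u,u}=\int_{T^{d}}\ip{f(\wh{U}(z))\phi,\phi}_{W}\,d\nu_{d}(z).
\end{equation}
\end{lem}

\begin{proof}
For $u=\delta_{y} \otimes \phi$ we have $\wh{u}(z)=z^{-y}\phi$, and Definition \ref{DEF} gives
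$Uu=\sum_{\alpha \in S}\delta_{y+\alpha} \otimes C(\alpha)\phi$.
Thus $\wh{Uu}=\wh{U}\wh{u}$ for such $u$, and hence for all $u$ by linearity and continuity.
The formula \eqref{element} follows from Parseval's identity.
\end{proof}

\section{Eigenvalues of the operator and of its symbol}\label{EIG}

\begin{lem}\label{zero}
A non-zero Laurent polynomial $h$ is non-zero almost everywhere on $T^{d}$.
\end{lem}

\begin{proof}
For $d=1$, $h$ has finitely many zeros. For $d>1$, write $h=\sum_{k}h_{k}(z')z_{d}^{k}$ with
$z'=(z_{1},\ldots,z_{d-1})$. By induction, for almost every $z' \in T^{d-1}$ some $h_{k}(z')$ is
non-zero, so that $h(z',\cdot)$ has finitely many zeros. Now apply Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$, {\rm (1)}]
Consider the Laurent polynomial $h(z)=\det(\omega-\wh{U}(z))$.
If $Uu=\omega u$ and $u \neq 0$, then by Lemma \ref{mult}, $h$ vanishes at almost every point where
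$\wh{u} \neq 0$. These points form a set of positive measure, so $h=0$ by Lemma \ref{zero}.
Thus $\omega$ is an eigenvalue of every $\wh{U}(z)$.

Conversely, suppose that $h$ vanishes on $T^{d}$. Then $h=0$ by Lemma \ref{zero}, so
$\omega-\wh{U}$ is a singular matrix over the field of rational functions in $z$.
Take a non-zero vector in its kernel and clear the denominators. The result is a non-zero $W$-valued
polynomial, hence it is $\wh{u}$ for some non-zero $u \in H$, and $Uu=\omega u$ by Lemma \ref{mult}.

Since each eigenvalue of $U$ is an eigenvalue of $\wh{U}(1,\ldots,1)$, there are at most $\dim W$ of them.
\end{proof}

\section{Absolute continuity of the continuous part}\label{AC}

We fix $u=\delta_{y} \otimes \phi$ and a number $\rho>\max_{z \in T^{d}}\|\wh{U}(z)\|$, and we set
\[
F(\zeta,z)=\frac{\ip{(\zeta-\wh{U}(z))^{-1}\phi,\phi}_{W}}{z_{1} \cdots z_{d}},
\qquad \Sigma=\{|\zeta|=\rho\} \times T^{d}.
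\]
By Cramer's rule, $F=p/q$ with polynomials $p$ and $q$ in the $d+1$ variables $(\zeta,z)$.
We take $q=(z_{1} \cdots z_{d})^{M}\det(\zeta-\wh{U}(z))$ with $M$ large, so that $q$ has no zeros on $\Sigma$.
On $\Sigma$ the series $(\zeta-\wh{U}(z))^{-1}=\sum_{n \geq 0}\zeta^{-n-1}\wh{U}(z)^{n}$ converges
uniformly. Integrating it term by term and using \eqref{element}, we get
\begin{equation}\label{cauchy}
\frac{1}{(2\pi i)^{d+1}}\int_{\Sigma}f(\zeta)F(\zeta,z)\,d\zeta\,dz_{1} \cdots dz_{d}=\ip{f(U)u,u}
\end{equation}
for every polynomial $f$. Here the integral is iterated over the $d+1$ positively oriented circles.
For a multi-index $\gamma \in \mb{Z}_{\geq 0}^{d}$, we use the usual notation
$\partial_{z}^{\gamma}$, $|\gamma|$ and $\gamma!$.

\begin{lem}\label{count}
There are finitely many polynomials $r_{k,\gamma}(\zeta)$, independent of $z$ and not all zero, such that
\begin{equation}\label{relation}
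\sum_{k,\gamma}\partial_{\zeta}^{k}\partial_{z}^{\gamma}\big(r_{k,\gamma}(\zeta)F(\zeta,z)\big)=0.
\end{equation}
\end{lem}

\begin{proof}
Let $m$ be an integer greater than the total degrees of $p$ and $q$. For $s \geq 1$, set
\[
V_{s}=\{P/q^{s}\,;\,P \in \mb{C}[\zeta,z],\ \deg P \leq ms\},
\qquad \mbox{so that} \quad \dim V_{s} \leq (ms+1)^{d+1}.
\]
We have $F \in V_{1}$ and $V_{s} \subset V_{s+1}$. Multiplication by $\zeta$ and each first order
partial derivative $\partial$ map $V_{s}$ into $V_{s+1}$, because
\[
\zeta\,\frac{P}{q^{s}}=\frac{\zeta qP}{q^{s+1}}, \qquad
\partial\Big(\frac{P}{q^{s}}\Big)=\frac{q\,\partial P-sP\,\partial q}{q^{s+1}}.
\]
Hence the $N^{d+2}$ functions
\[
\partial_{\zeta}^{k}\partial_{z}^{\gamma}(\zeta^{j}F) \qquad (0 \leq j,k,\gamma_{1},\ldots,\gamma_{d}<N)
\]
lie in $V_{(d+2)N}$, whose dimension is $O(N^{d+1})$. For large $N$ they satisfy a non-trivial
linear relation over $\mb{C}$. Collecting the terms with the same $(k,\gamma)$ gives \eqref{relation}.
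\end{proof}

\begin{proof}[Proof of Proposition $\ref{decay}$]
Discard from \eqref{relation} the terms with $r_{k,\gamma}=0$. Among the remaining multi-indices
$\gamma$, let $\beta$ be one with $|\beta|$ smallest, and let $K$ be the largest $k$ with $r_{k,\beta} \neq 0$.
Every other remaining $\gamma$ has $\gamma_{i}>\beta_{i}$ for some $i$, so that
$\partial_{z}^{\gamma}z^{\beta}=0$, whereas $\partial_{z}^{\beta}z^{\beta}=\beta!$.

For $n \geq K$, multiply \eqref{relation} by $\zeta^{n}z^{\beta}$, integrate over $\Sigma$,
and move all derivatives onto $\zeta^{n}z^{\beta}$ by integration by parts. There are no boundary terms,
since the functions are holomorphic near $\Sigma$ and the contours are closed.
Only the terms with $\gamma=\beta$ survive. Dividing by $(-1)^{|\beta|}\beta!$ and using \eqref{cauchy}, we obtain
\begin{equation}\label{rec}
\sum_{k=0}^{K}(-1)^{k}\frac{n!}{(n-k)!}\,\ip{U^{n-k}r_{k,\beta}(U)u,u}=0.
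\end{equation}
Since $U$ is unitary, the inner products in \eqref{rec} are bounded in $n$.
Since $n!/(n-k)! \sim n^{k}$, division by $n^{K}$ gives $\ip{U^{n-K}r_{K,\beta}(U)u,u}=O(1/n)$.
This is the assertion, with $r=r_{K,\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$, {\rm (2)}]
Let $\mu=\|E(\cdot)u\|^{2}$ be the spectral measure of $u=\delta_{y} \otimes \phi$, and let
$r(\zeta)=\sum_{j}a_{j}\zeta^{j}$ be as in Proposition \ref{decay}. Then
\[
c_{n}:=\int_{S^{1}}\lambda^{n}|r(\lambda)|^{2}\,d\mu(\lambda)
=\sum_{j}\ol{a_{j}}\,\ip{U^{n-j}r(U)u,u}=O(1/n) \qquad (n \to \infty),
\]
and $c_{-n}=\ol{c_{n}}$. Thus the Fourier coefficients of the measure $|r|^{2}d\mu$ are square summable.
By the Riesz--Fischer theorem they are the Fourier coefficients of an $L^{2}$-function.
A finite measure on $S^{1}$ is determined by its Fourier coefficients, so this function is a density for $|r|^{2}d\mu$.

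Let $\Lambda \subset S^{1}$ be a Borel set of Lebesgue measure zero, and let $\Lambda'$ be $\Lambda$
with the eigenvalues of $U$ removed. Then $\int_{\Lambda'}|r|^{2}\,d\mu=0$.
Since $r$ has finitely many zeros and $\mu$ has no atoms in $\Lambda'$, it follows that
$\mu(\Lambda')=0$, that is, $E(\Lambda')u=0$. The vectors $u=\delta_{y} \otimes \phi$ span a dense subspace,
and therefore $E(\Lambda)\pi_{c}=E(\Lambda')=0$.
\end{proof}

\end{document}
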